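\documentclass{amsart}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcounter{noteno}
\newenvironment{note}{\refstepcounter{noteno}%
  \medbreak\noindent{\bf Note~\thenoteno.}}%
  {\hfill{\Large $\lhd$}\medbreak}

\begin{document}

\title[Non-holonomy by elementary means]{Elementary proofs that logarithms,
powers, and primes are non-holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flajolet, Gerhold, and Salvy proved that $\log n$, $n^\alpha$ for
$\alpha\in\C\setminus\Z$, and the $n$th prime satisfy no linear recurrence
with polynomial coefficients. We give short, self-contained proofs that use
no complex analysis. Logarithms and powers are both settled by one
application of Taylor's formula. For the primes, the P\'olya--Carlson theorem
is replaced by a computation of a few lines, in which the leading part of the
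recurrence is applied twice.
\end{abstract}

\maketitle

\section*{Introduction}

Call a complex sequence $(u_n)$ \emph{holonomic} if there are polynomials
$p_0,\dots,p_d\in\C[X]$, not all zero, such that
\begin{equation}\label{rec}
p_0(n)u_n+p_1(n)u_{n+1}+\cdots+p_d(n)u_{n+d}=0
\end{equation}
for all large~$n$. Asking for~\eqref{rec} at every $n\ge0$ defines the same
class, since the $p_j$ may be multiplied by a polynomial that vanishes at the
exceptional indices. Initial values are therefore irrelevant.

This note gives new proofs of the three results by which Flajolet, Gerhold,
and Salvy~\cite{FGS05} answered questions of Gerhold~\cite{Gerhold04}.

\begin{proposition}\label{log-thm}
The logarithms $\log n$ do not form a holonomic sequence.
\end{proposition}

\begin{proposition}\label{pow-thm}
Let $\alpha$ be a complex number. Then $(n^\alpha)$ is holonomic exactly when
$\alpha$ is an integer.
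\end{proposition}

\begin{proposition}\label{prime-thm}
The primes $g_1=2,\ g_2=3,\ g_3=5,\dots$ do not form a holonomic sequence.
\end{proposition}

The original proofs combine an Abelian theorem with the structure theory of
singularities of linear differential equations; see also~\cite{FGS10}.
Klazar~\cite{Klazar05} soon found a simple proof of
Proposition~\ref{log-thm}, and Bell, Gerhold, Klazar, and Luca~\cite{BGKL08}
extended his method to Proposition~\ref{pow-thm} and many other sequences
$f(n)$. That method has two steps. First, the function
$\sum_j p_j(x)f(x+j)$, which vanishes at large integers, is shown to vanish
identically, by the theorem of Rolle, Carlson, or Khovanski\u\i, or by
meromorphy at infinity. Then this identity is refuted at a singularity
of~$f$. The method does not apply to the primes. The shortest earlier proof
of Proposition~\ref{prime-thm} that we know is in the conclusion
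of~\cite{FGS05}. It joins Chebyshev's estimates and the analytic continuation
of solutions of differential equations to the P\'olya--Carlson theorem on
power series with integer coefficients~\cite{Carlson21}.

Our approach is to trade the polynomial coefficients of~\eqref{rec} for
constant ones. For logarithms and powers, they are absorbed into the
derivatives of a single function. Taylor's formula then gives the leading
term of the left side of~\eqref{rec}, and this one step replaces the two
above. For the primes, we keep only the top-degree coefficients of the~$p_j$,
and show that the square of the resulting operator annihilates the sequence
from some point on. This is the larger saving, since the P\'olya--Carlson
theorem and the differential equation both disappear. The references serve
for attribution only: none is needed in the proofs of the three propositions.

\begin{note}
Several ingredients are borrowed. Behind Theorem~\ref{taylor-thm} is the
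classical symbolic rule that a shift by~$j$ equals $\exp(j\,d/dx)$. The
statement of Theorem~\ref{const-thm} is a known consequence of the
P\'olya--Carlson theorem, and only the direct proof is offered as new. Its
closest precedent is \cite[Prop.~13, arXiv version]{BGKL08}, where top-degree
coefficients are extracted for sequences taking finitely many values. Forcing
integers to vanish by making them small with a fixed integer operator is an
idea familiar from Fatou's work on power series~\cite{Fatou06}. The two
arithmetic steps of Section~\ref{prime-sec} are standard. The integral is
that of Gelfond, Shnirelman, and Nair~\cite{Nair82}, and primes in
constant-coefficient recurrences are treated in~\cite{EMS90}, as pointed out
in~\cite{FGS05}.
\end{note}

\section{Methods}

Throughout, $D$ is the largest degree of the~$p_j$ in~\eqref{rec}. Expanding
each $p_j(X)$ in powers of $X+j$ puts the recurrence in the form
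\begin{equation}\label{rec2}
\sum_{i=0}^{D}\sum_{j=0}^{d}c_{ij}\,(n+j)^{D-i}\,u_{n+j}=0,
\end{equation}
with constants $c_{ij}$ that are not all zero. For logarithms and powers, the
factors $(n+j)^{D-i}u_{n+j}$ are essentially derivatives of one function,
which leads to the following statement.

\begin{theorem}[Shifted derivatives]\label{taylor-thm}
Let $\phi:[1,\infty)\to\C$ be smooth, and let $\sigma$ be a real number such
that $\phi^{(m)}(x)=O(x^{\sigma-m})$ as $x\to+\infty$, for each $m\ge0$. Let
$b_{ij}$ $(0\le i\le D,\ 0\le j\le d)$ be complex numbers, not all zero. Then
there are an integer $k\ge0$ and a constant $c\ne0$ such that
\[
\sum_{i,j}b_{ij}\,\phi^{(i)}(x+j)=c\,\phi^{(k)}(x)+O(x^{\sigma-k-1}).
\]
\end{theorem}

\begin{proof}
The function
\[
E(t)=\sum_{i,j}b_{ij}\,t^ie^{jt}=\sum_{m\ge0}e_mt^m
\]
is not identically zero, because one of its terms $b_{ij}t^ie^{jt}$ dominates
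all the others as $t\to+\infty$. Let $k$ be the least index with $e_k\ne0$.
By Taylor's formula,
\[
\phi^{(i)}(x+j)=\sum_{m=i}^{k}\frac{j^{m-i}}{(m-i)!}\,\phi^{(m)}(x)
+O(x^{\sigma-k-1}).
\]
(For $i>k$ the sum is empty and this follows from the hypothesis.) The factor
in front of $\phi^{(m)}(x)$ is the coefficient of $t^m$ in $t^ie^{jt}$.
Multiplying by $b_{ij}$ and summing therefore gives the main term
$\sum_{m\le k}e_m\phi^{(m)}(x)=e_k\phi^{(k)}(x)$.
\end{proof}

For the primes, integrality takes the place of smoothness.

\begin{theorem}[Constant coefficients]\label{const-thm}
A holonomic sequence of integers with $u_n=o(n^2)$ satisfies, for all
large~$n$, a nontrivial linear recurrence with constant integer coefficients.
\end{theorem}

\begin{proof}
We may assume that $p_j\in\Z[X]$. Indeed, the coefficients of the $p_j$ span
a nonzero finite-dimensional $\Q$-vector space; apply a nonzero $\Q$-linear
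form on that space to~\eqref{rec}, and clear denominators.

Write $p_j(n)=a_jn^D+b_jn^{D-1}+O(n^{D-2})$, and define two operators on
sequences by
\[
(Aw)_n=\sum_j a_jw_{n+j},\qquad (Bw)_n=\sum_j b_jw_{n+j}.
\]
They commute, and they preserve the estimates $o(n)$ and $o(n^2)$. Put
$v=Au$. Dividing~\eqref{rec} by $n^{D-1}$ gives
\begin{equation}\label{key}
n\,v_n+(Bu)_n=o(n).
\end{equation}
Since $(Bu)_n=o(n^2)$, this shows that $v_n=o(n)$. Now apply $A$
to~\eqref{key}:
\[
n\,(Av)_n+\sum_j j\,a_jv_{n+j}+(Bv)_n=o(n).
\]
The second and third terms on the left are $o(n)$, so $(Av)_n\to0$. As
$(Av)_n=(A^2u)_n$ is an integer, it is zero for large~$n$. This recurrence is
nontrivial, since its coefficients are those of the nonzero polynomial
$(\sum_j a_jX^j)^2$.
\end{proof}

\section{The logarithmic sequence}

Suppose that $u_n=\log n$ satisfies~\eqref{rec2}, and take
$\phi(x)=x^D\log x$. Repeated differentiation gives constants
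$\lambda_m\neq0$ and $\mu_m$ such that
\[
\phi^{(m)}(x)=
\begin{cases}
x^{D-m}(\lambda_m\log x+\mu_m)&\text{if } m\le D,\\
\lambda_m x^{D-m}&\text{if } m>D.
\end{cases}
\]
Thus, for $i\le D$, the function $x^{D-i}\log x$ differs from
$\phi^{(i)}(x)/\lambda_i$ by a polynomial, and~\eqref{rec2} becomes
\[
\sum_{i,j}\frac{c_{ij}}{\lambda_i}\,\phi^{(i)}(n+j)=R(n)
\]
for some polynomial~$R$. Theorem~\ref{taylor-thm} with $\sigma=D+\frac12$
yields $R(n)=c\,\phi^{(k)}(n)+O(n^{D-k-1/2})$ with $c\ne0$. Hence
\[
R(n)\sim c\lambda_k\,n^{D-k}\log n\quad\text{if }k\le D,\qquad
R(n)\sim c\lambda_k\,n^{D-k}\quad\text{if }k>D.
\]
No polynomial is equivalent to either expression, and
Proposition~\ref{log-thm} follows.

\section{The sequence of powers}

If $\alpha\in\Z$, the ratio $(n+1)^\alpha/n^\alpha$ is a rational function
of~$n$, so $(n^\alpha)$ is holonomic.

Let $\alpha\notin\Z$, suppose that $u_n=n^\alpha$ satisfies~\eqref{rec2}, and
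take $\phi(x)=x^{\alpha+D}$. Then $\phi^{(m)}(x)=\lambda_mx^{\alpha+D-m}$,
where no $\lambda_m$ vanishes because $\alpha$ is not an integer.
By~\eqref{rec2} and Theorem~\ref{taylor-thm} with
$\sigma=\operatorname{Re}\alpha+D$,
\[
0=\sum_{i,j}\frac{c_{ij}}{\lambda_i}\,\phi^{(i)}(n+j)
=c\lambda_k\,n^{\alpha+D-k}\bigl(1+O(1/n)\bigr),\qquad c\lambda_k\neq0.
\]
This is false for large~$n$, which proves Proposition~\ref{pow-thm}.

\section{The $n$th prime function}\label{prime-sec}

We first check that $g_n=o(n^2)$. This is weaker than Chebyshev's bound and
has a quick proof. For $n\ge2$, write $g_n=2m+1$ and
$M=\operatorname{lcm}(1,2,\dots,g_n)$. Then $M$ is a product of $n$ prime
powers, each at most~$g_n$. Expanding the integrand shows that
$M\int_0^1x^m(1-x)^m\,dx$ is a positive integer, while the integral is at
most~$4^{-m}$. Hence
\[
2^{g_n-1}=4^m\le M\le g_n^{\,n}.
\]
For large $n$ this gives $n\ge(g_n-1)/\log_2g_n\ge g_n^{2/3}$, that is,
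$g_n\le n^{3/2}$.

Suppose now that $(g_n)$ is holonomic. By Theorem~\ref{const-thm}, after
dropping zero terms at both ends and shifting the index, we have
\[
c_0g_n+c_1g_{n+1}+\cdots+c_rg_{n+r}=0\qquad(n\ge N),
\]
with integers $c_j$ such that $c_0c_r\ne0$. Here $r\geq1$, since
$g_n\neq0$. Choose $s\ge N$ so large that the prime $q=g_s$ exceeds
$|c_0c_r|$. Modulo~$q$, the recurrence can be solved both for its last term
and for its first. The step from $(g_n,\dots,g_{n+r-1})$ to
$(g_{n+1},\dots,g_{n+r})$ is therefore given by a fixed permutation of the
finite set $(\Z/q\Z)^r$. If $T\ge1$ is the order of this permutation, then
\[
g_{s+T}\equiv g_s\equiv0\pmod q.
\]
But $g_{s+T}$ is a prime larger than~$q$. This contradiction proves
Proposition~\ref{prime-thm}.

\section{Conclusion}

We close with two remarks on the reach of these arguments.

\medskip
{\bf1. \emph{Polynomial growth}}.
The bound $o(n^2)$ in Theorem~\ref{const-thm} can be relaxed to $O(n^e)$, for
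any integer $e\ge0$, if one uses the closure of holonomic sequences under
shifts and linear combinations~\cite{Stanley80}. Dividing~\eqref{rec} by
$n^D$ shows that $Au$ is $O(n^{e-1})$, and $Au$ is again a holonomic sequence
of integers. After $e+1$ such steps, each with its own operator, one reaches
an integer sequence that tends to zero and so eventually vanishes. By the
argument of Section~\ref{prime-sec}, no strictly increasing sequence of
primes of polynomial growth is holonomic. This covers the example $(g_{n^2})$
of~\cite{FGS05}.

\medskip
{\bf2. \emph{Limits of the method}}.
Our proofs use exact information, namely a closed form in one case and
integrality in the other. They do not replace the singularity method
of~\cite{FGS05} for a sequence about which only an asymptotic estimate, such
as $u_n\sim\log\log n$, is known.

\end{document}
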